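# A Short Proof of Stabilizability and Ergodic Optimality for Multiclass Multi-Pool Networks in the Halfin–Whitt Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arapostathis and Pang proved that the limiting diffusion of a tree-shaped multiclass multi-pool network is geometrically ergodic under a constant control, provided some class abandons. They also proved that an HJB equation characterizes the optimal controls for the long-run average cost of queueing and idleness. We give a short, self-contained proof of both statements. Summing the balance equations over a subtree yields the drift and a Lyapunov function. A positive and a negative multiple of that function then serve as barriers for the HJB equation. No elimination algorithm, perturbed cost, discounted problem or spatial truncation is needed. We also apply the method to the problem with idleness constraints.

## 1. Introduction

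Take a queueing network with $I$ customer classes and $J$ server pools, whose compatibility graph is a tree and in which at least one class abandons. In the Halfin–Whitt regime, the scaled headcount is approximated by a controlled diffusion in $\mathbb R^I$. The control splits the total queue among the classes and the total idleness among the pools. The *unconstrained* problem minimizes the long-run average cost of queueing and idleness. The *constrained* problem minimizes the queueing cost under bounds on idleness. The running cost vanishes on a hyperplane, and some controls may be unstable. Hence the classical theories, for near-monotone costs and for uniformly stable dynamics, do not apply.

The main result of Arapostathis and Pang [4] has two parts:

- a constant control makes the diffusion geometrically ergodic, with all moments finite [4, Theorem 4.2];
- the unconstrained problem has an optimal stationary Markov control, and a uniquely solvable HJB equation characterizes all such controls [4, Theorems 5.1 and 5.2].

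We prove both parts in full, as Theorems 4.1 and 5.1. The proof rests on three observations.

1. Once the tree is rooted, the flow on each edge is a sum over a subtree. This makes the drift visibly triangular.
2. Changing the control moves the drift by at most a constant times the total queue or idleness, and the cost penalizes that quantity. One Lyapunov function $\mathcal V$ therefore gives both a supersolution $K\mathcal V$ and subsolutions $-\varepsilon\mathcal V$ of the HJB equation near infinity.
3. On a ball, the ergodic constant can be tuned so that the solution vanishes on the boundary and at the center. Comparison with either barrier then produces an *interior* extremum. The second-derivative test at these two points, together with Harnack's inequality, gives all the required bounds.

The constrained problem is treated as a further application in Theorem 5.2. Remark 5.1 lists the assertions of [4] about it that we do not recover.

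### 1.1. Literature review

The diffusion model is due to Atar [6, 7]. The triangular form of the drift, the stabilizing control and the form of $\mathcal V$ were found in [4], using a recursive leaf elimination algorithm. The HJB results there are deduced from Arapostathis, Biswas and Pang [2]. That paper adds a small inf-compact term to the cost, applies the near-monotone theory of [3], and removes the perturbation. The upper growth bound on the solution comes from its spatial truncation results. The later treatments known to us retain these devices: leaf elimination in [5, 12], and the perturbed cost in [1, 5].

Several of our ingredients have precedents. Computing a flow on a tree by cutting an edge is standard in network optimization. Making a cost coercive by subtracting $\varepsilon\mathcal L^u\mathcal V$ is the "rotated cost" of dissipativity theory [11]. Ichihara and Sheu [13] use a strict subsolution, and its difference with the solution as a Lyapunov function, for Hamiltonians of quadratic growth. Dirichlet problems on growing balls appear in [8, 14], and compactness by Harnack's inequality in [3]. The occupation measure argument of Section 5.2 follows [4, 9]. Our contribution is the direct argument assembled from these ideas, in particular the proof of Lemma 3.1. No result of [2] or [4] is used.

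### 1.2. Organization

Section 2 describes the model. Section 3 solves a general ergodic control problem under two drift inequalities. Section 4, which can be read first, proves those inequalities for the network. Section 5 characterizes optimality, and Section 6 concludes.

### 1.3. Notation

We write $e=(1,\dots,1)^{\mathsf T}$, $e_i$ for the coordinate vectors, and $B_R$ for the open ball of radius $R$ about $0$. The relation $f\in O(h)$ means that $|f|/(1+h)$ is bounded, and $f\in o(h)$ means that this ratio vanishes at infinity. We abbreviate $\int f\,d\pi$ to $\pi(f)$. The positive constants $c,C$ may change from line to line.

## 2. The Controlled Network Diffusion

### 2.1. The limiting diffusion

The classes $i\in\{1,\dots,I\}$ and pools $j\in\{1,\dots,J\}$ are the nodes of a bipartite tree. Each edge $i\sim j$ has a service rate $\mu_{ij}>0$. Class $i$ has arrival rate $\lambda_i>0$ and abandonment rate $\gamma_i\ge0$, and $\gamma\ne0$. The action set is

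$$\mathbb U=\{u=(u^c,u^s)\in\mathbb R_+^I\times\mathbb R_+^J:\ e\cdot u^c=e\cdot u^s=1\}.$$

A state $x\in\mathbb R^I$ and an action $u$ determine the queue $q=(e\cdot x)^+u^c$ and the idleness $y=(e\cdot x)^-u^s$. The service allocation $(z_{ij})_{i\sim j}$ is the unique solution [6, Proposition A.2] of

$$\sum_{j\sim i}z_{ij}=x_i-q_i,\qquad \sum_{i\sim j}z_{ij}=-y_j. \tag{2.1}$$

It is linear in $(x,q,y)$. With $\ell\in\mathbb R^I$ fixed and $\Sigma=\operatorname{diag}(\sqrt{2\lambda_i})$, the diffusion is

$$dX_t=b(X_t,U_t)\,dt+\Sigma\,dW_t,\qquad b_i(x,u)=\ell_i-\sum_{j\sim i}\mu_{ij}z_{ij}-\gamma_iq_i. \tag{2.2}$$

Its generator is $\mathcal L^u\phi=\frac12\operatorname{tr}(\Sigma\Sigma^{\mathsf T}\nabla^2\phi)+b(\cdot,u)\cdot\nabla\phi$.

Admissible controls $U$ are the non-anticipative ones. Relaxed controls are allowed, in which case functions of $u$ are averaged; a $\mathbb U$-valued control is called *precise*. A stationary Markov control $v$ is *stable* if it makes $X$ positive recurrent. In that case $\pi_v$ denotes the stationary joint law of the state and the action.

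### 2.2. The ergodic control problems

For a running cost $g\ge0$, put

$$J_{x,U}[g]=\limsup_{T\to\infty}\frac1T\,\mathbb E_x^U\int_0^Tg(X_t,U_t)\,dt.$$

Fix $m\ge1$ and positive numbers $\xi_i,\zeta_j,\delta_j$, and set

$$r_0=\sum_i\xi_iq_i^m,\qquad r_j=y_j^m,\qquad r=r_0+\sum_j\zeta_jr_j.$$

Since $e\cdot q+e\cdot y=|e\cdot x|$, we have

$$c\,|e\cdot x|^m\le r(x,u)\le C\,|e\cdot x|^m. \tag{2.3}$$

The unconstrained problem minimizes $J_{x,U}[r]$. The constrained problem minimizes $J_{x,U}[r_0]$ over the *feasible* controls, those with $J_{x,U}[r_j]\le\delta_j$ for every pool $j$.

## 3. Ergodic Control under Two Drift Inequalities

### 3.1. Hypothesis and standard facts

In this section $\mathbb U$ is any compact metric space, $\Sigma$ is any invertible constant matrix, and $b$ has linear growth. Both $b$ and the cost $g\ge0$ are continuous, and locally Lipschitz in $x$ uniformly in $u$. Write

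$$\mathcal F\phi(x)=\min_{u\in\mathbb U}\bigl[\mathcal L^u\phi(x)+g(x,u)\bigr].$$

**Hypothesis 3.1.** There are a positive definite $Q$, an action $\bar u$ and positive constants $\kappa_0,\dots,\kappa_3$ such that $\mathcal V(x)=(1+x^{\mathsf T}Qx)^{m/2}$ satisfies

$$g\le\kappa_0\mathcal V,\qquad \mathcal L^{\bar u}\mathcal V\le\kappa_0-\kappa_1\mathcal V, \tag{3.1}$$

$$\mathcal L^u\mathcal V\le\kappa_2(1+g)-\kappa_3\mathcal V\quad\text{for all }u\in\mathbb U. \tag{3.2}$$

With $K=(\kappa_0+1)/\kappa_1$ and $0<\varepsilon\le1/\kappa_2$, these give the two barrier inequalities

$$K\mathcal L^{\bar u}\mathcal V+g(\cdot,\bar u)\le K\kappa_0-\mathcal V, \tag{3.3}$$

$$g-\varepsilon\mathcal L^u\mathcal V\ge\varepsilon(\kappa_3\mathcal V-\kappa_2)\quad\text{for all }u\in\mathbb U. \tag{3.4}$$

We use the maximum principle, the $W^{2,p}$ and Schauder estimates [10], and the following textbook facts.

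**(F1)** Let $L=\frac12\operatorname{tr}(\Sigma\Sigma^{\mathsf T}\nabla^2)+\beta\cdot\nabla$, with $\beta$ bounded and measurable. Every nonnegative $w\in C^2(B_{2R})$ satisfies Harnack's inequality
$$\sup_{B_R}w\le C\Bigl(\inf_{B_R}w+\sup_{B_{2R}}|Lw|\Bigr),$$
where $C$ depends only on $R$, $\Sigma$ and $\sup|\beta|$ [10, Theorems 8.17 and 8.18].

**(F2)** Under any admissible control, $\sup_{t\le T}|X_t|$ has all moments, and $X_t$ has a density for $t>0$ [3, Chapter 2].

**(F3)** A stationary Markov control $v$ is stable if $J_{x,v}[\mathcal V]<\infty$ for some $x$. If $v$ is stable, its invariant law has a positive density, and hitting times of balls have finite mean. Moreover, $\frac1T\mathbb E_x^v\int_0^Tf\,dt\to\pi_v(f)$ for all $x$ and all bounded continuous $f$ [3, Chapters 1 and 2].

**(F4)** Suppose $\mathcal L^v\Phi\le C-c\Phi$ a.e. for an inf-compact $C^2$ function $\Phi\ge1$. Then $\sup_t\mathbb E_x^v\Phi(X_t)<\infty$, the process is geometrically ergodic, and $\pi_v(\Phi)<\infty$ [16].

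### 3.2. Solving the HJB equation

**Lemma 3.1.** *Under Hypothesis 3.1 there are $\varrho\ge0$ and $V\in C^2$ such that*

$$\mathcal FV=\varrho,\qquad V(0)=0,\qquad V^+\in O(\mathcal V),\qquad V^-\in o(\mathcal V).$$

*Proof. Step 1: a problem on $B_n$.* For each $\varrho\in\mathbb R$, the Dirichlet problem $\mathcal FV=\varrho$ in $B_n$, $V=0$ on $\partial B_n$, has a classical solution. This is a routine case of the Leray–Schauder theorem [10, Theorem 11.3]. Indeed, choosing a Borel minimizer turns each equation of the homotopy into a linear one with uniformly bounded coefficients, which gives the a priori $W^{2,p}$ bound.

The Hamiltonian is Lipschitz in the gradient, so by the maximum principle the solution is unique and continuous in $\varrho$. It is nonnegative for $\varrho=0$, and nonpositive for $\varrho=\max_{\bar B_n\times\mathbb U}g$. The intermediate value theorem gives $\varrho_n\ge0$ and $V_n$ with

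$$\mathcal FV_n=\varrho_n\ \text{ in }B_n,\qquad V_n=0\ \text{ on }\partial B_n\cup\{0\}.$$

*Step 2: the upper barrier.* The function $V_n-K\mathcal V$ is larger at $0$ than on $\partial B_n$, so it attains its maximum at an interior point $x_n$. There $\mathcal L^{\bar u}V_n\le K\mathcal L^{\bar u}\mathcal V$, and (3.3) gives

$$0\le\varrho_n\le K\kappa_0-\mathcal V(x_n).$$

Thus both $\varrho_n$ and $x_n$ are bounded.

The function $w_n=(V_n-K\mathcal V)(x_n)-(V_n-K\mathcal V)$ is nonnegative and vanishes at $x_n$. If $v_n$ is a Borel minimizer in $\mathcal FV_n$, then

$$\mathcal L^{v_n}w_n=K\mathcal L^{v_n}\mathcal V+g(\cdot,v_n)-\varrho_n,$$

which is locally bounded uniformly in $n$. By (F1), so is $w_n$. Since $V_n=K(\mathcal V-1)+w_n(0)-w_n$, the $V_n$ are locally uniformly bounded and satisfy $V_n\le K\mathcal V+C$.

The interior $W^{2,p}$ estimate now bounds $V_n$ locally in $C^{1,1/2}$. As the Hamiltonian is locally Lipschitz, the Schauder estimate bounds $V_n$ locally in $C^{2,1/2}$. A subsequence of $(V_n,\varrho_n)$ therefore converges to a solution $(V,\varrho)$ with $V(0)=0$ and $V\le K\mathcal V+C$.

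*Step 3: the lower barrier.* Fix $0<\varepsilon\le1/\kappa_2$. The function $V_n+\varepsilon\mathcal V$ is smaller at $0$ than on $\partial B_n$, so it attains its minimum at an interior point $x_n'$. There $\mathcal L^uV_n\ge-\varepsilon\mathcal L^u\mathcal V$ for every $u$, and (3.4) gives

$$\varrho_n\ge\varepsilon\bigl(\kappa_3\mathcal V(x_n')-\kappa_2\bigr).$$

So $x_n'$ stays in a fixed ball, on which the $V_n$ are uniformly bounded. Hence $V\ge-\varepsilon\mathcal V-C_\varepsilon$. Since $\varepsilon$ is arbitrarily small, $V^-\in o(\mathcal V)$. ∎

**Remark 3.1.** Steps 1 and 2 do not use (3.2). Their bounds depend on $g$ only through $\kappa_0$ and its local Lipschitz constants.

### 3.3. Verification and uniqueness

For a $C^2$ solution $\phi$ of $\mathcal F\phi=\varrho$, define

$$\Delta_\phi(x,u)=\mathcal L^u\phi(x)+g(x,u)-\varrho\ \ge\ 0.$$

A stationary Markov control $v$ is a *selector* for $\phi$ if $\Delta_\phi(x,v(x))=0$ a.e. Precise selectors exist by measurable selection. Let $\tau_s$ be the hitting time of $\bar B_s$.

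**Theorem 3.1.** *Assume Hypothesis 3.1, and let $(V,\varrho)$ be as in Lemma 3.1.*

*(i) For every $x$, $\inf_UJ_{x,U}[g]=\varrho$.*

*(ii) A stationary Markov control is optimal if and only if it is a selector for $V$. Every such control is geometrically ergodic.*

*(iii) Let $v_*$ be a selector for $V$, and let $\mathfrak S$ be any set of stable controls containing it. Then*

$$V(x)=\lim_{s\downarrow0}\,\inf_{v\in\mathfrak S}\mathbb E_x^v\int_0^{\tau_s}(g-\varrho)\,dt=\lim_{s\downarrow0}\mathbb E_x^{v_*}\int_0^{\tau_s}(g-\varrho)\,dt.$$

*(iv) $V$ is the only solution of $\mathcal F\phi=\varrho$ in $C^2\cap O(\mathcal V)$ with $\phi(0)=0$.*

*Proof.* Let $\phi$ be any solution of the kind in (iv); $V$ is one. For any admissible control and any bounded stopping time $\sigma$, Itô's formula and (3.2) give

$$\mathbb E\int_0^\sigma(g-\varrho)\,dt=\phi(x)-\mathbb E\phi(X_\sigma)+\mathbb E\int_0^\sigma\Delta_\phi\,dt, \tag{3.5}$$

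$$\kappa_3\,\mathbb E\int_0^\sigma\mathcal V\,dt\le\mathcal V(x)+\kappa_2\,\mathbb E\int_0^\sigma(1+g)\,dt. \tag{3.6}$$

To remove the localization, use monotone convergence for $\Delta_\phi$, and (F2) with dominated convergence for the other terms.

*Step 1: no control beats $\varrho$.* Suppose $J_{x,U}[g]<\infty$. By (3.6), $J_{x,U}[\mathcal V]<\infty$, so $\mathbb E\mathcal V(X_T)$ is bounded along some sequence $T\to\infty$. Dividing (3.5) by $\sigma=T$ along that sequence gives $J_{x,U}[g]\ge\varrho$. If $U$ is a stationary Markov control $v$, then $v$ is stable by (F3), and the same argument gives

$$J_{x,v}[g]\ge\varrho+\pi_v(\Delta_\phi\wedge1). \tag{3.7}$$

The invariant density is positive. So any $v$ with $J_{x,v}[g]=\varrho$ is a selector for $\phi$.

*Step 2: selectors for $V$ attain $\varrho$.* Put $\Phi=V+\varepsilon\mathcal V+C$ with $\varepsilon=1/\kappa_2$. By Lemma 3.1, for large $C$ we have $\Phi\ge1$, and $\Phi/\mathcal V$ lies between two positive constants. If $v_*$ is a selector for $V$, then (3.4) gives

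$$\mathcal L^{v_*}\Phi=\varrho-\bigl(g-\varepsilon\mathcal L^{v_*}\mathcal V\bigr)\le C-c\Phi\quad\text{a.e.} \tag{3.8}$$

By (F4), $v_*$ is geometrically ergodic and $\mathbb E\mathcal V(X_T)$ is bounded in $T$. Then (3.5) with $\phi=V$ gives $J_{x,v_*}[g]=\varrho$. This proves (i) and (ii).

*Step 3: representation.* Let $v$ be stable and write $\tau=\tau_s$, so that $\mathbb E\tau<\infty$. Suppose first that $\mathbb E\int_0^\tau g\,dt<\infty$. Then (3.6) shows that $T\mapsto\mathbb E[\mathcal V(X_T);\,T<\tau]$ is integrable, so it tends to zero along some sequence $T\to\infty$. Taking $\sigma=\tau\wedge T$ along this sequence shows that (3.5) holds with $\sigma=\tau$. Therefore

$$\mathbb E_x^v\int_0^\tau(g-\varrho)\,dt\ge\phi(x)-\sup_{B_s}|\phi|.$$

This inequality is trivial when $\mathbb E\int_0^\tau g\,dt=\infty$.

For $v=v_*$, (3.8) gives $c\,\mathbb E\int_0^\tau\Phi\,dt\le\Phi(x)+C\,\mathbb E\tau<\infty$, so we are in the first case. By Steps 1 and 2, $v_*$ is also a selector for $\phi$, and the last term of (3.5) vanishes. Thus

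$$\Bigl|\mathbb E_x^{v_*}\int_0^\tau(g-\varrho)\,dt-\phi(x)\Bigr|\le\sup_{B_s}|\phi|.$$

Letting $s\downarrow0$ shows that both limits in (iii) equal $\phi(x)$. They do not depend on $\phi$, which proves (iii) and (iv). ∎

## 4. Recurrence Properties of the Network Diffusion

We return to the model of Section 2. Choose a class $\hat\imath$ with $\gamma_{\hat\imath}>0$ and any pool $\hat\jmath\sim\hat\imath$. The action $\bar u=(e_{\hat\imath},e_{\hat\jmath})$ puts the whole queue at $\hat\imath$ and all the idleness at $\hat\jmath$.

**Theorem 4.1.** *There is a positive diagonal matrix $Q$ such that, for every $m\ge1$, the function $\mathcal V=(1+x^{\mathsf T}Qx)^{m/2}$ satisfies*

$$\mathcal L^{\bar u}\mathcal V\le\kappa_0-\kappa_1\mathcal V, \tag{4.1}$$

$$\mathcal L^u\mathcal V\le\kappa_0-\tfrac{\kappa_1}2\mathcal V+C|e\cdot x|^m\quad\text{for all }u\in\mathbb U, \tag{4.2}$$

*with positive constants depending on $m$. Under $\bar u$ the diffusion is geometrically ergodic, and its invariant law has all moments finite.*

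*Proof.* Root the tree at $\hat\jmath$. Number the classes by nonincreasing depth, with $\hat\imath=I$ last. Let $\mu_i$ be the service rate on the edge from class $i$ to its parent.

For a child pool $j$ of class $i$, let $T_j$ consist of $j$ and its descendants. Add the pool equations (2.1) over $T_j$ and subtract the class equations over $T_j$. Every edge inside $T_j$ cancels, leaving

$$z_{ij}=-\sum_{\text{classes }k\in T_j}(x_k-q_k)-\sum_{\text{pools }l\in T_j}y_l. \tag{4.3}$$

The equation of class $i$ eliminates its parent edge from (2.2):

$$b_i=\ell_i-\mu_i(x_i-q_i)-\gamma_iq_i+\sum_{j\text{ child of }i}(\mu_i-\mu_{ij})z_{ij}. \tag{4.4}$$

Now take $u=\bar u$. The subtree $T_j$ contains neither $\hat\imath$ nor $\hat\jmath$, so (4.3) involves only the $x_k$ with $k<i$. Also $q_i=0$ for $i<I$, and $|q_I-x_I^+|\le\sum_{k<I}|x_k|$. Hence, up to errors bounded by $C(1+\sum_{k<i}|x_k|)$, the drift $b_i(x,\bar u)$ equals $-\mu_ix_i$ for $i<I$, and $\mu_Ix_I^--\gamma_Ix_I^+$ for $i=I$. With $a=\frac12\min(\mu_1,\dots,\mu_I,\gamma_I)>0$, it follows that for some $A>0$,

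$$x_i\,b_i(x,\bar u)\le-a\,x_i^2+A\Bigl(1+\sum_{k<i}x_k^2\Bigr),\qquad i=1,\dots,I.$$

Define $Q_I,\dots,Q_1$ in turn by $aQ_k=1+A\sum_{i>k}Q_i$, and put $Q=\operatorname{diag}(Q_k)$. Summing with these weights gives $x^{\mathsf T}Q\,b(x,\bar u)\le C-|x|^2$.

Since $\nabla\mathcal V=m\mathcal V^{1-2/m}Qx$ and $|\nabla^2\mathcal V|\le C\mathcal V^{1-2/m}$, we obtain

$$\mathcal L^{\bar u}\mathcal V\le\mathcal V^{1-2/m}\bigl(C-m|x|^2\bigr),$$

which implies (4.1). The ergodicity and moment assertions follow from (F4).

Finally, $b$ is affine in $(x,q,y)$, and $|q|,|y|\le|e\cdot x|$. So $|b(x,u)-b(x,\bar u)|\le C|e\cdot x|$, and Young's inequality gives

$$\mathcal L^u\mathcal V-\mathcal L^{\bar u}\mathcal V\le C|e\cdot x|\,\mathcal V^{1-1/m}\le\tfrac{\kappa_1}2\mathcal V+C|e\cdot x|^m.$$

This proves (4.2). ∎

**Remark 4.1.** The same computation applies to the function $(x^{\mathsf T}Qx)^{m/2}$ of [4], which must be smoothed near the origin when $m<2$.

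Equations (4.3)–(4.4) give the triangular drift representation of [4, Lemma 4.3]. Splitting (4.2) according to whether $|e\cdot x|/|x|$ exceeds a small constant, and rescaling $\mathcal V$, gives [4, Theorem 4.1]. Inequality (4.2) also holds when $\gamma=0$, because changing $\gamma$ moves the drift by at most $C|e\cdot x|$.

## 5. Characterization of Optimality

### 5.1. The unconstrained problem

**Theorem 5.1.** *The value $\varrho^*=\inf_UJ_{x,U}[r]$ is finite and independent of $x$. It is attained by a precise, stable, stationary Markov control. Moreover:*

*(i) The equation*
$$\min_{u\in\mathbb U}\bigl[\mathcal L^uV(x)+r(x,u)\bigr]=\varrho^*$$
*has exactly one solution $V\in C^2(\mathbb R^I)\cap O(|x|^m)$ with $V(0)=0$. This solution satisfies $V^-\in o(|x|^m)$.*

*(ii) A stationary Markov control $v$ is optimal if and only if $v(x)$ minimizes $b(x,\cdot)\cdot\nabla V(x)+r(x,\cdot)$ for a.e. $x$.*

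*(iii) $V$ has the stochastic representations of Theorem 3.1(iii), with $g=r$ and $\varrho=\varrho^*$. In particular, $\mathfrak S$ may be the set of stable controls of finite cost.*

*Proof.* By (2.3) and Theorem 4.1, Hypothesis 3.1 holds for $g=r$. Apply Lemma 3.1 and Theorem 3.1. ∎

This completes the proof of the main result.

### 5.2. The constrained problem

Let $\mathcal G$ be the convex set of probability measures $\pi$ on $\mathbb R^I\times\mathbb U$ such that $\pi(\mathcal V)<\infty$ and $\pi(\mathcal Lf)=0$ for all $f\in C_c^\infty$. We need two more standard facts [3, Chapter 3]. Each $\pi\in\mathcal G$ equals $\pi_v$ for a stable relaxed control $v$. For this $v$ and every $x$, we have $J_{x,v}[f]=\pi_v(f)$ whenever $f$ is continuous and $0\le f\le C\mathcal V$.

**Theorem 5.2.** *(a) Suppose some feasible control has finite cost. Then the constrained value $\varrho_c^*$ is independent of $x$, and is attained by a precise, stable, stationary Markov control.*

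*(b) Suppose some $\pi\in\mathcal G$ satisfies $\pi(r_j)<\delta_j$ for every pool $j$. Then there is $\theta\in\mathbb R_+^J$ such that, with*
$$g=r_0+\sum_j\theta_jr_j,\qquad \varrho=\varrho_c^*+\theta\cdot\delta,$$
*we have $\varrho=\min_{\pi\in\mathcal G}\pi(g)$. The equation $\mathcal F\varphi=\varrho$ has a $C^2$ solution with $\varphi(0)=0$ and $\varphi^+\in O(|x|^m)$. Every optimal stationary Markov control $v$ is a selector for $\varphi$, and satisfies*
$$\theta_j\bigl(\pi_v(r_j)-\delta_j\bigr)=0\quad\text{for all }j. \tag{5.1}$$

*(c) If every $\theta_j$ is positive, all of Theorem 3.1 applies to $g$, and we may take $\varphi=V$. Every feasible selector satisfying (5.1) is then optimal.*

*Proof.* (a) Let $U$ be feasible with finite cost. By (3.6) for the cost $r$, its mean empirical measures are tight as $T\to\infty$. By Itô's formula and lower semicontinuity, any limit point $\pi$ lies in $\mathcal G$ and satisfies

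$$\pi(r_j)\le J_{x,U}[r_j]\quad(0\le j\le J),\qquad \pi(\mathcal V)\le C\bigl(1+J_{x,U}[r_0]\bigr).$$

Along a sequence minimizing over both $x$ and $U$, these measures are again tight. A limit point is some $\pi_v\in\mathcal G$, and $v$ is feasible and optimal from every initial state.

The drift is affine in $u$ and each $r_j$ is convex in $u$. Replacing $v(du\mid x)$ by its barycenter therefore preserves the process and increases no cost. This gives a precise optimal control.

(b) By the proof of (a), $\varrho_c^*$ is the minimum of $\pi(r_0)$ over $\mathcal G$ under the constraints $\pi(r_j)\le\delta_j$. The Lagrange multiplier theorem for convex programs with a strictly feasible point [15, §8.3] provides $\theta$ with $\varrho=\min_{\mathcal G}\pi(g)$. It also shows that every optimal $v$ satisfies (5.1) and $\pi_v(g)=\varrho$.

For $0<\eta\le1$, Theorem 3.1 applies to the cost $g+\eta r$. It gives a solution $V_\eta$ with constant $\varrho_\eta=\min_{\mathcal G}\pi(g+\eta r)$, which decreases to $\varrho$ as $\eta\downarrow0$. By Remark 3.1, a subsequence of the $V_\eta$ converges locally in $C^2$ to a solution $\varphi$ with the stated bound. For an optimal $v$, (3.7) gives

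$$\pi_v(\Delta_{V_\eta}\wedge1)\le\varrho+\eta\,\pi_v(r)-\varrho_\eta\longrightarrow0.$$

Hence $\pi_v(\Delta_\varphi\wedge1)=0$, and $v$ is a selector for $\varphi$.

(c) Here $g\ge c|e\cdot x|^m$, so Hypothesis 3.1 holds for $g$. A selector has $\pi_v(g)=\varrho$, and (5.1) turns this into $\pi_v(r_0)=\varrho_c^*$. ∎

**Remark 5.1.** When some $\theta_j$ vanishes, we do not obtain the bound on $\varphi^-$, the stochastic representation, uniqueness, or a sufficient condition for optimality. These are asserted for all multipliers in [4, Theorems 3.1 and 3.2].

Being a selector is not by itself sufficient. With one class and two pools of equal rate, neither $b$ nor $r_0$ depends on $u$. Then $\theta=0$ is a multiplier and every control is a selector, yet sending all idleness to one pool can violate that pool's constraint.

## 6. Conclusion

The tree structure enters the proof only through the subtree sum (4.3), which yields one Lyapunov inequality under one constant control. The second inequality follows because the cost dominates the effect of changing the control. Together they give existence, growth, uniqueness and verification for the HJB equation, for any diffusion satisfying Hypothesis 3.1. We have not revisited the approximation theorems or the fair allocation problem of [4].

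## References

1. S. R. Anugu and G. Pang, *Ergodic risk sensitive control of diffusions under a general structural hypothesis*, arXiv:2511.01100.
2. A. Arapostathis, A. Biswas and G. Pang, *Ergodic control of multi-class M/M/N+M queues in the Halfin–Whitt regime*, Ann. Appl. Probab. 25 (2015), 3511–3570.
3. A. Arapostathis, V. S. Borkar and M. K. Ghosh, *Ergodic Control of Diffusion Processes*, Cambridge University Press, 2012.
4. A. Arapostathis and G. Pang, *Ergodic diffusion control of multiclass multi-pool networks in the Halfin–Whitt regime*, Ann. Appl. Probab. 26 (2016), 3110–3153. Theorem numbers refer to arXiv:1505.04307.
5. A. Arapostathis, G. Pang and Y. Zheng, *Ergodic control of diffusions with compound Poisson jumps under a general structural hypothesis*, arXiv:1908.01068.
6. R. Atar, *A diffusion model of scheduling control in queueing systems with many servers*, Ann. Appl. Probab. 15 (2005), 820–852.
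7. R. Atar, *Scheduling control for queueing systems with many servers: asymptotic optimality in heavy traffic*, Ann. Appl. Probab. 15 (2005), 2606–2650.
8. G. Barles and J. Meireles, *On unbounded solutions of ergodic problems in $\mathbb R^m$ for viscous Hamilton–Jacobi equations*, arXiv:1609.04596.
9. V. S. Borkar and M. K. Ghosh, *Controlled diffusions with constraints*, J. Math. Anal. Appl. 152 (1990), 88–108.
10. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
11. L. Grüne, *Dissipativity and optimal control*, arXiv:2101.12606.
12. H. Hmedi, A. Arapostathis and G. Pang, *On system-wide safety staffing of large-scale parallel server networks*, arXiv:2009.01942.
13. N. Ichihara and S.-J. Sheu, *Large time behavior of solutions of Hamilton–Jacobi–Bellman equations with quadratic nonlinearity in gradients*, SIAM J. Math. Anal. 45 (2013), 279–306.
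14. H. Kaise and S.-J. Sheu, *On the structure of solutions of ergodic type Bellman equation related to risk-sensitive control*, Ann. Probab. 34 (2006), 284–320.
15. D. G. Luenberger, *Optimization by Vector Space Methods*, Wiley, 1969.
16. S. P. Meyn and R. L. Tweedie, *Stability of Markovian processes III: Foster–Lyapunov criteria for continuous-time processes*, Adv. Appl. Probab. 25 (1993), 518–548.
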